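\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Universal subspaces via Stokes' theorem]
{Universal subspaces for compact Lie groups\\ via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An and \DJ okovi\'c proved that a torus-invariant subspace of a
representation of a compact connected Lie group meets every orbit if the
product of the weights of the quotient lies outside the ideal generated by
the Weyl invariants of positive degree. Their proof rests on characteristic
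classes and on Borel's computation of the cohomology of the flag manifold.
We prove the full theorem from Stokes' theorem and the basic facts about
roots, in three short lemmas. We use no characteristic classes, no
cohomology groups and no structure theorem of invariant theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $G$ be a compact connected Lie group, $T$ a maximal torus with Lie
algebra $\ft$, and $W=N_G(T)/T$ the Weyl group. Let $S=\bigoplus_n S_n$ be
the graded algebra of real polynomials on $\ft$. Let $I\subset S$ be the
ideal generated by the homogeneous $W$-invariants of positive degree. Fix a
system $\Phi^+$ of positive roots and put
\[
 m=|\Phi^+|=\tfrac12\dim G/T,\qquad f_0=\prod_{\alpha\in\Phi^+}\alpha\in S_m .
\]
Given any $W$-invariant inner product on $S_m$, put
\[
 C(h)=|W|\,\frac{\langle h,f_0\rangle}{\langle f_0,f_0\rangle}
 \qquad(h\in S_m).
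\]

Let $U$ be a finite-dimensional real representation of $G$, and let
$V\subset U$ be a $T$-invariant subspace containing all $T$-fixed vectors.
Then $U/V$ is a direct sum of planes on which $T$ acts by rotations. So there
are weights $\chi_1,\dots,\chi_k\in\ft^*$ and a real-linear surjection
$p=(p_1,\dots,p_k)\colon U\to\C^k$ with kernel $V$ such that
\[
 p_j(\exp(H)\,u)=e^{i\chi_j(H)}\,p_j(u)\qquad(H\in\ft,\ u\in U).
\]
The \emph{characteristic polynomial} of $V$ is $f_V=\chi_1\cdots\chi_k$. Its
sign depends on the orientation of $U/V$. If $k=m$, then $V$ is said to have
\emph{optimal dimension}, and $C_V=C(f_V)$ is its \emph{characteristic
number}.

\begin{theorem}[An and \DJ okovi\'c {\cite[Theorem 4.2]{AD}}]\label{main}
If $f_V\notin I$, then every $G$-orbit in $U$ meets $V$. In particular, every
$G$-orbit meets $V$ if $k=m$ and $C_V\ne0$.
\end{theorem}

For example, choose one of the positions $(a,b)$ and $(b,a)$ for each
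$1\le a<b\le n$. Then every complex $n\times n$ matrix is unitarily similar
to a matrix that vanishes in all the chosen positions, because here
$f_V=\pm f_0$. This generalizes Schur's triangularization theorem.

\subsection*{What was known}
In \cite{AD}, an orbit that misses $V$ gives a nowhere vanishing section of
the vector bundle $G\times_T(U/V)$, so the Euler class of this bundle is
zero. The Euler class is computed as a product of first Chern classes, and is
the image of $f_V$ in $H^*(G/T;\R)$. The decisive step is then a citation of
Borel's theorem $H^*(G/T;\R)\cong S/I$ \cite{Bo}. The assertion about $C_V$
is deduced from a further cited result, $I_m=f_0^\perp$, which comes from the
theory of $W$-harmonic polynomials.

Borel proved his theorem with spectral sequences. Reeder \cite{Re} gives a
more elementary proof using invariant forms, Morse theory and harmonic
polynomials. The sequel \cite{AD2} quotes Theorem~\ref{main}, and Bhaumik and
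Mandal \cite{BM} use the same Euler class to study its converse. I know of no
other proof of the full theorem.

\subsection*{What is new}
The contribution of this note is a short proof of Theorem~\ref{main} that
needs none of this machinery. It replaces the ring $H^*(G/T;\R)$ by one
explicit linear functional $L\colon S\to\R$, and has three steps.
\begin{enumerate}
\item $L$ is nonzero and changes sign under reflections. This is read off
from the $m$-th power of a $2$-form at one point.
\item If an orbit misses $V$, then $L$ kills every multiple of $f_V$. This
takes one cut-off function and Stokes' theorem.
\item For \emph{any} functional as in (1), a homogeneous polynomial all of
whose multiples are killed lies in $I$. This is an induction on the degree.
\end{enumerate}
Because step (3) applies to any such functional, we need no information on the
topology of $G/T$ beyond compactness and orientability. We also need nothing
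about $I$ beyond its definition, not even that $S/I$ is finite-dimensional.
All groups and all codimensions are treated at once.

The individual devices are classical. The $2$-forms in (1) are the
Kirillov--Kostant--Souriau forms, which also appear in \cite{Re}. For the
relation between their volume polynomial and cohomology, see \cite{Ka}. The
cut-off in (2) is the cup-length argument of Lusternik--Schnirelmann theory,
and the obstruction it detects is the same as in \cite{AD}. Statement (3) is
a form of a theorem of Steinberg \cite{St}. We prove it by combining
Chevalley's device of dividing by a root and averaging \cite{Ch} with the
self-adjointness of the divided difference operators of \cite{BGG,De}. No
result of these papers is assumed below.

\section{The proof}\label{proof}

Fix an $\Ad(G)$-invariant inner product $(\cdot,\cdot)$ on the Lie algebra
$\fg$ of $G$, and use it to identify $\ft^*$ with $\ft$. We use two textbook
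facts about roots \cite[Chapters II and IV]{Kn}.
\begin{itemize}
\item[(R1)] The positive roots are nonzero and pairwise non-proportional. The
space $\fm=\ft^\perp$ has an orthonormal basis
$\{X_\alpha,Y_\alpha:\alpha\in\Phi^+\}$ with
\[
 [H,X_\alpha]=\alpha(H)Y_\alpha,\qquad [H,Y_\alpha]=-\alpha(H)X_\alpha
 \qquad(H\in\ft).
\]
\item[(R2)] $W$ is generated by the reflections $s_\alpha$ in the hyperplanes
$\ker\alpha$, for $\alpha\in\Phi^+$, and $s_\alpha f_0=-f_0$.
\end{itemize}

Let $M=G/T$. Its tangent space at the base point is $\fm$. Let
$\{x_\alpha,y_\alpha\}$ be the basis dual to $\{X_\alpha,Y_\alpha\}$. Since
$T$ acts on $\fm$ by rotations, $\bigwedge_\alpha(x_\alpha\wedge y_\alpha)$
extends to a $G$-invariant volume form $\nu$, which orients $M$. Recall that
a form on a right-$T$-invariant open subset of $G$ descends to $M$ if it is
right-$T$-invariant and its contractions with the left-invariant vector
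fields $H\in\ft$ vanish.

\subsection*{Step 1: the functional}
For $\lambda\in\ft$, let $\theta_\lambda$ be the left-invariant $1$-form on
$G$ with $\theta_\lambda(X)=-(\lambda,X)$ for $X\in\fg$. It is
right-$T$-invariant because $\Ad(T)$ fixes $\lambda$. For $X,Y\in\fg$,
\[
 d\theta_\lambda(X,Y)=-\theta_\lambda([X,Y])=([\lambda,X],Y),
\]
and this is zero if $X\in\ft$. So $d\theta_\lambda$ descends to a closed
$G$-invariant $2$-form $\omega(\lambda)$ on $M$. Forms of even degree
commute, so the linear map $\lambda\mapsto\omega(\lambda)$ extends to an
algebra homomorphism $\omega$ from $S$ to the closed forms on $M$. Define
\[
 L(h)=\int_M\omega(h)\qquad(h\in S),
\]
with the convention that forms of degree other than $2m$ have integral zero.

\begin{lemma}\label{skew}
$L\ne0$, and $L(s_\alpha h)=-L(h)$ for all $h\in S$ and $\alpha\in\Phi^+$.
\end{lemma}

\begin{proof}
By (R1), at the base point
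$\omega(\lambda)=\sum_\alpha\alpha(\lambda)\,x_\alpha\wedge y_\alpha$. Hence
$\omega(\lambda)^m=m!\,f_0(\lambda)\,\nu$ there, and by $G$-invariance
everywhere. Thus
\[
 L(\lambda^m)=m!\,\vol(M)\,f_0(\lambda).
\]
So $L\neq0$, and by (R2) the sign rule holds for $h=\lambda^m$. These powers
span $S_m$, and $L$ vanishes on $S_n$ for $n\ne m$.
\end{proof}

\subsection*{Step 2: the cut-off}

\begin{lemma}\label{cut}
Let $F_1,\dots,F_k\colon G\to\C$ be smooth functions with
\begin{equation}\label{equiv}
 F_j(g\exp H)=e^{-i\chi_j(H)}F_j(g)\qquad(g\in G,\ H\in\ft).
\end{equation}
If they have no common zero, then $L(\chi_1\cdots\chi_k\,h)=0$ for all
$h\in S$.
\end{lemma}

\begin{proof}
By \eqref{equiv}, $|F_j|$ descends to a function $r_j$ on $M$. Where
$F_j\ne0$, the closed $1$-form $d\arg F_j=\operatorname{Im}(dF_j/F_j)$ is
right-$T$-invariant and takes the value $-\chi_j(H)$ on $H\in\ft$, as does
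$\theta_{\chi_j}$. So $\theta_{\chi_j}-d\arg F_j$ descends to a $1$-form
$\eta_j$ on $\{r_j>0\}\subset M$, and $d\eta_j=\omega(\chi_j)$ there.

Let $\varepsilon>0$. Choose a smooth function $\kappa\colon[0,\infty)\to\R$
equal to $0$ near $0$ and to $1$ on $[\varepsilon,\infty)$. Extended by zero,
$\kappa(r_j)\eta_j$ is a smooth form on $M$. The closed form
\[
 \sigma_j=\omega(\chi_j)-d\bigl(\kappa(r_j)\,\eta_j\bigr)
\]
vanishes on $\{r_j>\varepsilon\}$. Changing one factor in a product of closed
forms by an exact form changes the product by an exact form. So Stokes'
theorem gives
\begin{equation}\label{stokes}
 L(\chi_1\cdots\chi_k\,h)=\int_M\sigma_1\wedge\dots\wedge\sigma_k\wedge\omega(h).
\end{equation}
If the $F_j$ have no common zero, then by compactness we can take
$\varepsilon<\min_M\max_j r_j$. At each point of $M$ some $\sigma_j$ then
vanishes, so the integrand is zero.
\end{proof}

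\subsection*{Step 3: the induction}

\begin{lemma}\label{alg}
If $f\in S$ is homogeneous and $L(fh)=0$ for all $h\in S$, then $f\in I$.
\end{lemma}

\begin{proof}
We use only Lemma~\ref{skew}, and induct on the degree of $f$. If $f$ is
constant, then $f=0$ because $L\ne0$.

Let $\deg f>0$ and let $s=s_\alpha$. For $h\in S$, the polynomial $h-sh$
vanishes on $\ker\alpha$, so $Dh=(h-sh)/\alpha$ is a polynomial. The
polynomial
\[
 h\cdot Df-f\cdot Dh=\frac{f\cdot sh-h\cdot sf}{\alpha}
\]
is fixed by $s$, since numerator and denominator both change sign. Therefore
$L$ kills it, and $L(h\cdot Df)=L(f\cdot Dh)=0$ for all $h$. By induction
$Df\in I$, so $f-sf=\alpha\,Df\in I$.

The class of $f$ in $S/I$ is thus fixed by every $s_\alpha$, and hence by $W$.
So $f$ is congruent modulo $I$ to $|W|^{-1}\sum_{w\in W}wf$, which lies in
$I$ by the definition of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
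Suppose that the orbit of $u\in U$ misses $V$. The functions
$F_j(g)=p_j(g^{-1}u)$ satisfy \eqref{equiv} and have no common zero. By
Lemma~\ref{cut}, $L(f_Vh)=0$ for all $h\in S$. By Lemma~\ref{alg},
$f_V\in I$. This proves the first assertion.

For the second assertion, let $k=m$. It suffices to show that $L(f_V)=0$
implies $C_V=0$. For $h\in S_m$, the polynomial $\sum_w\det(w)\,wh$ changes
sign under each $s_\alpha$. So it is divisible by each positive root, and is
therefore a scalar multiple of $f_0$. Taking the inner product with $f_0$
shows that the scalar is $C(h)$. Applying $L$ gives
\begin{equation}\label{LC}
 |W|\,L(h)=C(h)\,L(f_0)\qquad(h\in S_m).
\end{equation}
Since $L$ is nonzero on $S_m$, this forces $L(f_0)\ne0$. Hence $L(f_V)=0$
implies $C_V=0$.
\end{proof}

\section{A complement: counting the solutions}

The proof of Theorem~\ref{main} is complete, and this section is not part of
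it. An and \DJ okovi\'c also use Borel's theorem to show that $C_V$ is the
signed number of cosets $gT$ with $g^{-1}u\in V$, when these are
nondegenerate \cite[Theorem 3.4 and Section 2.1]{AD}. That count is the
topological input to their partial converse \cite[Theorem 4.4]{AD}. It too
follows from \eqref{stokes}.

Let $k=m$ and let $F=(F_1,\dots,F_m)$ be smooth and satisfy \eqref{equiv}.
Call $x=gT$ a \emph{zero} of $F$ if $F(g)=0$. Choose a local section $\gamma$
of $G\to M$ near $x$, and put $z=F\circ\gamma$. The zero is
\emph{nondegenerate} if $dz_x\colon T_xM\to\C^m$ is invertible. Its
\emph{sign} is then $1$ if $dz_x$ preserves orientation, and $-1$ otherwise.
Neither notion depends on $\gamma$, since changing $\gamma$ multiplies $dz_x$
by a unitary diagonal matrix.

\begin{proposition}
If all zeros of $F$ are nondegenerate, then the sum $N$ of their signs equals
$C(\chi_1\cdots\chi_m)$.
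\end{proposition}

\begin{proof}
The zeros are isolated, so there are finitely many. They have disjoint
neighbourhoods $P_x$, each mapped diffeomorphically by the corresponding $z$
onto an open polydisc of some common radius $\delta$. Formula \eqref{stokes}
was derived with no assumption on the zeros. Apply it with $h=1$ and with
$\varepsilon<\delta$ so small that
$\{\max_j r_j\le\varepsilon\}\subset\bigcup_xP_x$. The integrand vanishes
outside the sets $P_x$, and on $P_x$ we have
\[
 \sigma_j=d\bigl(\kappa(|z_j|)\bigr)\wedge d\arg z_j+d\beta_j,\qquad
 \beta_j=\bigl(1-\kappa(|z_j|)\bigr)\,\gamma^*\theta_{\chi_j}.
\]
The first summand is closed, and both it and $\beta_j$ vanish for
$|z_j|>\varepsilon$. So in the expansion of
$\sigma_1\wedge\dots\wedge\sigma_m$, each term containing some $d\beta_j$ is
the differential of a form with compact support in $P_x$, and has integral
zero. The remaining term integrates to $(2\pi)^m$ times the sign of $x$,
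because
\[
 \int_{\C}d\bigl(\kappa(|\zeta|)\bigr)\wedge d\arg\zeta
 =2\pi\int_0^\infty\kappa'(r)\,dr=2\pi .
\]
Hence
\begin{equation}\label{count}
 L(\chi_1\cdots\chi_m)=(2\pi)^mN .
\end{equation}

We now compute $L(f_0)$ by applying \eqref{count} to one example. Choose
$H\in\ft$ with $f_0(H)\neq0$, and consider the map sending $g$ to the
$\fm$-component of $\Ad(g^{-1})H$. In the complex coordinates
$x_\alpha+iy_\alpha$ it satisfies \eqref{equiv}, with the positive roots as
weights. By (R1) the centralizer of $H$ in $\fg$ is $\ft$, so the zeros are
the $|W|$ points $nT$ with $n\in N_G(T)$. At $nT$, use the section
$n\exp(X)T\mapsto n\exp X$ for small $X\in\fm$. The differential is then
$X\mapsto[H',X]$, where $H'=\Ad(n^{-1})H$, and its determinant is
$f_0(H')^2>0$. So $L(f_0)=(2\pi)^m|W|$.

Now \eqref{LC} reads $L(h)=(2\pi)^mC(h)$ for $h\in S_m$, and \eqref{count}
gives the proposition.
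\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
J.~An and D.~\v Z.~\DJ okovi\'c,
\emph{Universal subspaces for compact Lie groups},
arXiv:0802.1915 (2008).

\bibitem{AD2}
J.~An and D.~\v Z.~\DJ okovi\'c,
\emph{Zero patterns and unitary similarity},
arXiv:0807.3580 (2008).

\bibitem{BGG}
I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand,
\emph{Schubert cells and cohomology of the spaces $G/P$},
Russian Math. Surveys \textbf{28} (1973), no.~3, 1--26.

\bibitem{BM}
S.~Bhaumik and A.~Mandal,
\emph{On universal subspaces for Lie groups},
arXiv:2204.01566 (2022).

\bibitem{Bo}
A.~Borel,
\emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces
homog\`enes de groupes de Lie compacts},
Ann. of Math. \textbf{57} (1953), 115--207.

\bibitem{Ch}
C.~Chevalley,
\emph{Invariants of finite groups generated by reflections},
Amer. J. Math. \textbf{77} (1955), 778--782.

\bibitem{De}
M.~Demazure,
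\emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion},
Invent. Math. \textbf{21} (1973), 287--301.

\bibitem{Ka}
K.~Kaveh,
\emph{Note on cohomology rings of spherical varieties and volume polynomial},
arXiv:math/0312503.

\bibitem{Kn}
A.~W.~Knapp,
\emph{Lie Groups Beyond an Introduction}, 2nd ed.,
Birkh\"auser, Boston, 2002.

\bibitem{Re}
M.~Reeder,
\emph{On the cohomology of compact Lie groups},
Enseign. Math. \textbf{41} (1995), 181--200.

\bibitem{St}
R.~Steinberg,
\emph{Differential equations invariant under finite reflection groups},
Trans. Amer. Math. Soc. \textbf{112} (1964), 392--400.

\end{thebibliography}

\end{document}
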